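# A short proof of the Boyer–Galicki theorem on highly connected Sasakian manifolds, and the missing smooth structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer and Galicki constructed Sasakian metrics of positive Ricci curvature on $D_n(k)$ of the $|bP_{4n}|$ smooth versions of $\#^{2k}(S^{2n-1}\times S^{2n})$ that bound parallelizable manifolds. We give a short proof that needs no classification of highly connected manifolds, no periodicity theorem and no cotangent sums. It treats all dimensions alike and gives $D_n(k)$ in closed form. Applying the same lemmas to one more family of polynomials, we show that all $|bP_{4n}|$ classes carry such metrics, which answers a question of Boyer and Galicki.

## 1. Introduction

Fix $n\ge 2$ and $k\ge 1$. Manifolds are oriented, and diffeomorphisms preserve orientation. Put
$$M=\#^{2k}(S^{2n-1}\times S^{2n}),\qquad N=|bP_{4n}|.$$
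The group $bP_{4n}$ is cyclic [KM]. It is generated by the boundary $\Sigma$ of the $E_8$ plumbing, a parallelizable $(2n-1)$-connected $4n$-manifold of signature $8$.

The following is the main theorem of Boyer and Galicki [BG, Theorem 1], in a more explicit form.

**Theorem A.**

1. *The closed $(2n-2)$-connected $(4n-1)$-manifolds that have $H_{2n-1}\cong\mathbb Z^{2k}$ and bound parallelizable manifolds form exactly $N$ diffeomorphism classes, namely $M\# j\Sigma$ for $j\in\mathbb Z/N$.*
2. *For $t\ge1$, the link $L_t$ of*
$$z_0^{2t(2k+1)}+z_1^{2k+1}+z_2^2+\dots+z_{2n}^2 \tag{1}$$
*has a Sasakian metric of positive Ricci curvature, and*
$$L_t\cong M\,\#\,\Big((-1)^n\,t\,\frac{k(k+1)}2\Big)\Sigma .$$

*Hence such metrics exist in*
$$D_n(k)=\frac{N}{\gcd\big(k(k+1)/2,\;N\big)}$$
*of the $N$ classes. In particular $D_n(1)=N$.*

In [BG, Appendix], $D_n(k)$ is defined as $N/\gcd(\tau_k,N)$. Here $8\tau_k$ is the absolute difference between the signatures of the Milnor fibres of (1) for $t=2$ and $t=1$. That difference is written there as a cotangent sum and tabulated by computer. Lemma 4 below gives $\tau_k=k(k+1)/2$, so the two definitions agree.

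Boyer and Galicki ask whether the missing classes reflect a real obstruction. They do not.

**Theorem B.** *For all $n\ge2$, $k\ge1$ and $j\in\mathbb Z/N$, the manifold $M\#j\Sigma$ has a Sasakian metric of positive Ricci curvature.*

### Previous results

Without the Sasakian condition, positive Ricci curvature is known on $M$ by Sha and Yang [SY], and on every $M\#j\Sigma$ by Crowley and Wraith [CW]. For $n=2$, Jeong, Kim, Park and Won [JKPW] recently used K-stability to construct, for every $k$, a Sasaki–Einstein manifold homeomorphic to $M$. Their main theorem does not prescribe the smooth structure. To my knowledge, [BG] contains the only previous proof of its Theorem 1, and Theorem B is new.

### What is simpler

For Theorem A we keep the links (1) of [BG] and its one analytic input, the transverse Calabi–Yau theorem. The topological argument is replaced as follows.

| Step | Used in [BG] | Used here |
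|---|---|---|
| Homology of $L_t$ | Brieskorn's graph theorem; the Durfee–Kauffman exact sequence and periodicity for branched covers | One substitution in a polynomial ring |
| Recognising and distinguishing the manifolds | The classifications of Wall and Durfee, and those of Wilkens and Crowley in dimensions 7 and 15 | One h-cobordism and one Mayer–Vietoris sequence, for all $n$ |
| Signature | Neumann's periodicity theorem and Zagier's cotangent formula | The sum $1+2+\dots+k$ |

The whole proof of Theorem A is Section 3. Its techniques are classical. Lemma 1 follows Boyer, Galicki and Nakamaye [BGN]. Lemma 2 adapts the Kervaire–Milnor argument for homotopy spheres. Lemma 3 is a known fact (compare [Sc]), and closed signature formulas like that of Lemma 4 are familiar in singularity theory (compare [NW]). We prove all four lemmas. Section 4 proves Theorem B and is not needed for Theorem A.

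## 2. Standard tools

Let $f$ be a weighted homogeneous polynomial in $m\ge4$ variables with an isolated critical point. Let $w_j$ be its integer weights and $d$ its degree, and put $\theta_j=w_j/d$.

**(T1) The Milnor fibre** [M1, §§5–9]. Let $F$ be $f^{-1}(1)$, cut off by a large ball. It is parallelizable and homotopy equivalent to a wedge of $\prod(1/\theta_j-1)$ spheres of dimension $m-1$. Its boundary is the link $L$, which is $(m-3)$-connected. With $h(z)=(e^{2\pi i\theta_j}z_j)_j$,
$$H_{m-2}(L)\cong\operatorname{coker}\big(h-1\colon H_{m-1}(F)\to H_{m-1}(F)\big).$$
Write $\nu_a(x)=1+x+\dots+x^{a-1}$. If $f=\sum z_j^{a_j}$, then $H_{m-1}(F)\cong\bigotimes_j\mathbb Z[x_j]/(\nu_{a_j}(x_j))$, and $h$ is multiplication by $\prod x_j$ (Pham).

**(T2) The signature** ([Br] for sums of powers, [St] in general). Define the *spectrum* of $f$, a finite multiset of rational numbers $\alpha$, by
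$$\sum_\alpha T^\alpha=\prod_j\frac{T^{\theta_j}-T}{1-T^{\theta_j}}. \tag{2}$$
For $f=\sum z_j^{a_j}$ these are the numbers $\sum i_j/a_j$ with $0<i_j<a_j$. If $m$ is odd, the signature of $F$ is
$$\sigma(F)=\sum_\alpha\operatorname{sgn}\sin\pi\alpha .$$

**(T3) Sasakian geometry** [BG2; Sp, §§1, 3]. The link has a Sasakian structure whose Kähler cone is $f^{-1}(0)\setminus\{0\}$ and whose Reeb field generates the weighted circle action.

Consider any compact Sasakian $(4n-1)$-manifold, with cone radius $r$, contact form $\eta$, transverse metric $g^T$ and transverse Ricci form $\rho^T$. Its transverse Kähler form is $\omega^T=i\partial\bar\partial\log r$, and its cone has Ricci form $\rho^T-4n\,\omega^T$. For $\varepsilon>0$, the metric $\varepsilon g^T+\varepsilon^2\eta\otimes\eta$ is Sasakian, with Ricci tensor
$$\operatorname{Ric}^T-2\varepsilon g^T+(4n-2)\varepsilon^2\,\eta\otimes\eta. \tag{3}$$
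The transverse Calabi–Yau theorem [EK] says that, for each real basic function $\varphi$, the form $\rho^T-i\partial\bar\partial\varphi$ is the transverse Ricci form of a Sasakian structure with the same Reeb field and transverse complex structure.

We also use the Whitney trick, the h-cobordism theorem [M2], and framed surgery below the middle dimension [KM, §5]. Finally, an even unimodular form has signature divisible by $8$, and it is a sum of hyperbolic planes if its signature is $0$ [Se, Ch. V].

## 3. Proof of Theorem A

**Lemma 1.** *If $m=2n+1$ and $\sum\theta_j>1$, then the link of $f$ has a Sasakian metric of positive Ricci curvature.*

*Proof.* The residue $\Omega$ of $dz_0\wedge\dots\wedge dz_{2n}/f$ is a nowhere vanishing holomorphic volume form on the cone. It has weight $I=\sum w_j-d>0$. The Riemannian volume form of the cone is homogeneous of degree $4n$ in $r$. It therefore equals $r^{4n-2I}e^{-\varphi}\,\Omega\wedge\bar\Omega$ for a $\mathbb C^*$-invariant function $\varphi$. Taking Ricci forms gives
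$$\rho^T=2I\,\omega^T+i\partial\bar\partial\varphi .$$
By (T3), some Sasakian structure has the positive form $2I\omega^T$ as its transverse Ricci form. For that structure, (3) is positive definite when $\varepsilon$ is small. ∎

**Lemma 2.** *Let $F$ be a compact, parallelizable, $(2n-1)$-connected $4n$-manifold. Suppose that $L=\partial F$ is $(2n-2)$-connected and $H_{2n-1}(L)\cong\mathbb Z^{2k}$. Then $\sigma(F)=8j$ for an integer $j$, and $L\cong M\#j\Sigma$.*

*Proof.* By duality, the only nonzero reduced homology of $F$ is the free group $H=H_{2n}(F)$, and the intersection map $H\to H^*$ has cokernel $H_{2n-1}(L)$. This cokernel is free of rank $2k$. Hence $H=R\oplus U$, where $R\cong\mathbb Z^{2k}$ is the radical and $U$ is unimodular.

By the theorems of Hurewicz and Whitney, every class in $H$ is represented by an embedded sphere. Its normal bundle is stably trivial, so it is a multiple of $TS^{2n}$ in $\pi_{2n-1}SO(2n)$. Thus its self-intersection is even, and the bundle is trivial if the self-intersection is zero. In particular $U$ is even, so $\sigma(F)=8j$.

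Taking the boundary sum with $|j|$ suitably oriented $E_8$ plumbings makes the signature zero and replaces $L$ by $L\#(-j)\Sigma$. So we may assume $j=0$. Then $U$ is a sum of hyperbolic planes.

Represent a basis of $R$ and a hyperbolic basis of $U$ by embedded spheres. All of them have trivial normal bundles. Since $2n\ge4$, the Whitney trick makes them disjoint, except for one transverse intersection point in each hyperbolic pair. A neighbourhood of their union consists of $2k$ copies of $D^{2n}\times S^{2n}$ and some copies of $S^{2n}\times S^{2n}$ minus a disc.

Join these pieces along arcs to form their boundary sum $P\subset\operatorname{int}F$. Then $\partial P\cong M$, and $P\hookrightarrow F$ is a homology isomorphism. By van Kampen's theorem and excision, $F\setminus\operatorname{int}P$ is a simply connected h-cobordism from $M$ to $L$. Hence $L\cong M$. ∎

**Lemma 3.** *If $\Sigma'$ is a homotopy sphere and $M\#\Sigma'\cong M$, then $\Sigma'\cong S^{4n-1}$.*

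*Proof.* Form the boundary sums
$$X=\natural^{2k}(S^{2n-1}\times D^{2n+1}),\qquad Y=\natural^{2k}(D^{2n}\times S^{2n})\ \natural\ (\Sigma'\times[0,1]).$$
Then $\partial X=M$, and $Y$ is a cobordism from $\Sigma'$ to $M\#\Sigma'$. Use the given diffeomorphism to glue $X$ to $Y$ along $M$.

The map $\tilde H_*(M)\to\tilde H_*(X)\oplus\tilde H_*(Y)$ is an isomorphism: degree $2n-1$ maps isomorphically to the homology of $X$, and degrees $2n$ and $4n-1$ to that of $Y$. By Mayer–Vietoris and van Kampen, $X\cup Y$ is contractible. Its boundary $\pm\Sigma'$ is therefore standard, by the h-cobordism theorem. ∎

**Lemma 4.** *The link $L_t$ and the Milnor fibre $F_t$ of (1) satisfy*
$$H_{2n-1}(L_t)\cong\mathbb Z^{2k},\qquad \sigma(F_t)=(-1)^n\,8t\,(1+2+\dots+k).$$

*Proof.* Put $q=2k+1$ and $p=2tq$. There are $2n-1$ squares in (1), so (T1) gives
$$H_{2n-1}(L_t)\cong\mathbb Z[x,y]/\big(\nu_p(x),\ \nu_q(y),\ 1+xy\big).$$
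Substitute $x=-y^{-1}$. For every root $\zeta$ of $\nu_q$, the number $-\zeta^{-1}$ is a $p$-th root of unity different from $1$. Since $\nu_q$ is monic with simple roots, the relation $\nu_p(x)=0$ is redundant. What remains is $\mathbb Z[y]/(\nu_q)\cong\mathbb Z^{2k}$.

By (T2),
$$\sigma(F_t)=(-1)^n\sum_{j=1}^{q-1}\sum_{i=1}^{p-1}\operatorname{sgn}\sin\pi\Big(\frac ip+\frac jq-\frac12\Big).$$
The summand is invariant under $(i,j)\mapsto(p-i,q-j)$, so we may sum over $j\le k$ and double. For such $j$ the bracket lies in $(-1,1)$. The summand is then $\operatorname{sgn}(i-i_0)$, where $i_0=t(q-2j)$. The inner sum is $p-2i_0=4tj$, which gives the formula. ∎

**Proof of Theorem A.** Let $L$ be a manifold as in part 1. By surgery below the middle dimension, $L$ bounds a $(2n-1)$-connected parallelizable manifold. Lemma 2 then gives $L\cong M\#j\Sigma$ for some $j$. Conversely, each $M\#j\Sigma$ bounds a parallelizable boundary sum of copies of $D^{2n}\times S^{2n}$ and $E_8$ plumbings. These $N$ manifolds are distinct by Lemma 3. This proves part 1.

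The polynomial (1) contains at least three squares, so Lemma 1 gives the metric on $L_t$. Lemmas 2 and 4 give its diffeomorphism type. As $t$ varies, $(-1)^nt\,k(k+1)/2$ runs through a subgroup of $\mathbb Z/N$ of order $D_n(k)$. ∎

## 4. Proof of Theorem B

By Lemmas 1 and 2, it suffices to find polynomials with $\sum\theta_j>1$ and $H_{2n-1}(L)\cong\mathbb Z^{2k}$ for which $\sigma(F)/8$ takes every value modulo $N$.

Suppose that $a,c\ge3$ are odd, that $w\ge1$, and that
$$\mu:=2ac-a-1=2kw,\qquad \gcd(c,a+1)=\gcd(w,2ac)=1. \tag{4}$$
Such integers are chosen in Step 4. For positive $t\equiv1\pmod w$, put
$$G=u^2+v^a+vx^2+xy^c,\qquad f_t=G+yz^{2kt}+s_1^2+\dots+s_{2n-4}^2 .$$

At a critical point of $f_t$, applying $z\partial_z,y\partial_y,x\partial_x,v\partial_v$ in turn shows that $yz^{2kt}=xy^c=vx^2=v^a=0$. So $v=0$, and then $\partial_v,\partial_x,\partial_y$ give $x=y=z=0$. Thus the critical point is isolated, and the same argument applies to $G$.

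The weights $\theta_j$ of $u,v,x,y,z$ are
$$\frac12,\qquad\frac1a,\qquad\frac{a-1}{2a},\qquad\frac{a+1}{2ac},\qquad\frac wd,\qquad\text{where } d=2act.$$
All lie in $\frac1d\mathbb Z$. The first four have sum
$$S=\frac{2ac+a+c+1}{2ac}>1,$$
so Lemma 1 applies to $f_t$.

### Step 1. The monodromy of $G$

Let $\alpha$ run over the spectrum of $G$. The monodromy eigenvalues of $G$ are the numbers $e^{2\pi i\alpha}$ [St]. Write $\Lambda_b\in\mathbb Q[\mathbb C^*]$ for the formal sum of the $b$-th roots of unity. The Milnor–Orlik formula [MO] says that the formal sum of the eigenvalues is $\prod(\Lambda_{b_j}/e_j-1)$, where $\theta_j=e_j/b_j$ in lowest terms. Since $\Lambda_a\Lambda_b=a\Lambda_b$ when $a\mid b$, this product is
$$(\Lambda_2-1)(\Lambda_a-1)\Big(\frac{2\Lambda_a}{a-1}-1\Big)\Big(\frac{2\Lambda_{ac}}{a+1}-1\Big)=\langle-1\rangle\,(2\Lambda_{ac}-\Lambda_a-\Lambda_1). \tag{5}$$
So there are $\mu$ eigenvalues, each the negative of an $ac$-th root of unity. In particular $2ac\,\alpha\in\mathbb Z$. As $ac$ is odd, $1$ is not an eigenvalue.

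### Step 2. The link of $f_t$ has $H_{2n-1}\cong\mathbb Z^{2k}$

Let $F$ be the Milnor fibre of $f_t$, and let $F_0=F\cap\{z=0\}$. Then $F_0$ is the Milnor fibre of $G$ plus an even number of squares, so its monodromy has the eigenvalues (5). The pair $(F,F_0)$ has just one nonzero homology group $A$, and there is an exact sequence
$$0\to H_{2n}(F)\to A\to H_{2n-1}(F_0)\to0 .$$
Thus $A$ is free abelian of rank $\mu(d/w-1)+\mu=2kd$.

Since $\gcd(w,d)=1$, the group $C=\langle h\rangle\cong\mathbb Z/d$ acts freely on $F\setminus F_0$. An equivariant triangulation therefore gives a finite complex of free $\mathbb Z[C]$-modules whose only homology is $A$, in degree $2n$.

Tate cohomology vanishes on free modules. If it vanishes on two terms of a short exact sequence, it vanishes on the third [Bro, Ch. VI]. Working inwards from the two ends of the complex, we see that it vanishes on the cycles and on the boundaries of degree $2n$, and hence on $A$.

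The equation $\hat H^{-1}(C,A)=0$ says that $1+h+\dots+h^{d-1}$ embeds $A/(h-1)A$ in $A$. So $A/(h-1)A$ is free abelian. Passing to rational coinvariants divides the Euler characteristic of the complex by $d$, so the rank of $A/(h-1)A$ is $2k$.

On $H_{2n-1}(F_0)$, the map $h-1$ is injective with finite cokernel. By the snake lemma, the cokernel of $h-1$ on $H_{2n}(F)$ is a subgroup of finite index in $A/(h-1)A\cong\mathbb Z^{2k}$. Now apply (T1).

### Step 3. The signatures form an arithmetic progression

Write $\sigma_t$ for the signature of the Milnor fibre of $f_t$. We claim that $\sigma_{t+w}-\sigma_t=(-1)^n8\tau$, where
$$24\tau=\mu(2ac+a+c+1)+ac+c-2=2a(2a+1)c^2-(a+1)^2-2. \tag{6}$$
Such linear growth is familiar from [Neu, Ném]. We verify it directly.

The squares $s_i^2$ only multiply the signature by $(-1)^n$, so we may take $n=2$. Put $\lambda=d/w$. By (2), the spectrum of $f_t$ has generating function
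$$\sum_\alpha\Big(\sum_{j\ge1}T^{\alpha+j/\lambda}-\sum_{j\ge0}T^{\alpha+1+j/\lambda}\Big),$$
where $\alpha$ still runs over the spectrum of $G$.

Replacing $t$ by $t+w$ replaces $\lambda$ by $\lambda+2ac$. Let $i\in\mathbb Z$ and $\beta\in\{\alpha,\alpha+1\}$. The $j\ge1$ with $\beta+j/\lambda\in(i,i+1)$ are the integers in an open interval. Its ends move by integers, because $2ac\,\beta\in\mathbb Z$. So the number of these $j$ grows by exactly $2ac$ times the length of $(i,i+1)\cap(\beta,\infty)$. Therefore
$$\sigma_{t+w}-\sigma_t=2ac\sum_\alpha\int_\alpha^{\alpha+1}\operatorname{sgn}\sin\pi s\,ds=2ac\sum_\gamma(1-2|\gamma|), \tag{7}$$
where $\gamma=\alpha-2$. The last equality uses $|\gamma|\le2-S<1$, which follows from (2).

Let $B(x)=\{x\}^2-\{x\}+\frac16$ be the periodic Bernoulli function. For $|\gamma|<1$,
$$1-2|\gamma|=\tfrac23-2\gamma^2+2B(\gamma). \tag{8}$$
Putting $T=e^s$ in (2) gives
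$$\sum_\gamma e^{s\gamma}=\prod_j\frac{\sinh((1-\theta_j)s/2)}{\sinh(\theta_js/2)}.$$
Comparing coefficients of $s^2$ gives the Hertling–Dimca variance identity, here
$$\sum_\gamma\gamma^2=\frac{\mu(2-S)}6 .$$
For odd $b$ we have $\sum_{j=0}^{b-1}B(\frac12+\frac jb)=\frac1bB(\frac b2)=-\frac1{12b}$. So (5) gives
$$\sum_\gamma B(\gamma)=-\frac1{12}\Big(\frac2{ac}-\frac1a-1\Big)=\frac{ac+c-2}{12ac}.$$
Substituting these two sums into (7) and (8) proves (6). The number $\tau$ is an integer, by Step 2 and Lemma 2.

### Step 4. Making $\tau$ prime to $N$

Let $N'$ be the odd part of $N$. By [KM], it divides the product of $2^{2n-1}-1$ and the numerator of the Bernoulli number $B_{2n}$. The first factor is $1$ modulo $3$, and $3$ divides the denominator of $B_{2n}$ by the von Staudt–Clausen theorem. Hence $3\nmid N'$.

Choose a positive integer $a$ such that:

- $a\equiv3\pmod 8$ if $k$ is odd, and $a\equiv5\pmod 8$ if $k$ is even;
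- $a\equiv1\pmod 3$;
- $a\equiv2\pmod\ell$ for every prime $\ell\ge5$ dividing $kN$.

No odd prime factor of $kN$ divides $a(a+1)$. So we can choose $w>a$ with
$$w\equiv0\pmod{N'},\qquad w\equiv1\pmod{a+1},\qquad 2kw\equiv-1\pmod a .$$
Then $w$ is odd, and $2kw+a+1\equiv2\pmod4$. Thus $c=(2kw+a+1)/(2a)$ is an odd integer greater than $1$.

A common prime factor of $c$ and $a+1$ would be odd and would divide $kw$, which is impossible. Also $2ac\equiv a+1\pmod w$, so $\gcd(w,2ac)=1$. Hence (4) holds.

Since $c^2\equiv1\pmod8$, the second expression in (6) gives
$$24\tau\equiv3(a^2-1)\equiv8\pmod{16}.$$
So $\tau$ is odd.

Modulo a prime $\ell\mid N'$ we have $\mu\equiv0$ and $a\equiv2$, and hence $4c\equiv3$. The first expression in (6) gives
$$96\tau\equiv4(3c-2)\equiv1\pmod\ell .$$

Thus $\gcd(\tau,N)=1$. By Lemma 2, the links of $f_t$ for $t=1,\,1+w,\,\dots,\,1+(N-1)w$ realize all $N$ manifolds $M\#j\Sigma$. By Lemma 1, each has a Sasakian metric of positive Ricci curvature. ∎

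**Example.** For $n=2$ and $k=7$, Theorem A gives only one of the $28$ classes. The values $a=c=3$, $w=1$ satisfy (4) and give $\tau=15$. So the links of
$$u^2+v^3+vx^2+xy^3+yz^{14t},\qquad t=1,\dots,28,$$
realize all $28$ manifolds $\#^{14}(S^3\times S^4)\#j\Sigma$.
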